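# Complexity Growth in Rotating Black Holes: Sharp Thermodynamic Bounds for the Volume Proposal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the late-time growth rate of complexity in the complexity–volume (CV) prescription from above and below by $T_HS_H$. The result covers every non-extremal BTZ, Kerr–Newman(–AdS) and Myers–Perry(–AdS) black hole, in any dimension and with arbitrary spins. We measure volume in units of a length built from horizon data, which reduces to the horizon radius for Schwarzschild and Reissner–Nordström and to half the AdS radius for BTZ. We then prove
$$3\sqrt3\,\pi\,T_HS_H\le \dot{\mathcal C}\le 8\pi\,T_HS_H .$$
Only the four-dimensional Schwarzschild black hole saturates the lower bound, and only BTZ saturates the upper bound. No expansion in spin or charge is made, and no symmetry is imposed on the slices. As a consequence, we establish the scaling of volume growth with the time to the final slice, proposed by Couch, Eccles, Jacobson and Nguyen, for Kerr–AdS in all dimensions. We further prove that extracting energy from a Kerr–Newman black hole at fixed charge increases $\dot{\mathcal C}$ at every spin, while a reversible spin-up decreases it.

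## I. Introduction

Quantum complexity counts the elementary gates needed to build a state from a reference state. It keeps increasing long after a chaotic system has thermalized, and so does the interior of a black hole. This parallel led to the complexity–volume (CV) [1,2] and complexity–action (CA) [3] proposals. In the former,
$$\mathcal C=\frac{V}{\hbar G\ell},\tag{1}$$
where $V$ is the volume of a maximal slice. The length $\ell$ is usually taken to be the AdS radius for large black holes and the horizon radius for small ones. At late times one expects
$$\frac{d\mathcal C}{dt}\sim\frac{T_HS_H}{\hbar},\tag{2}$$
with $T_H$ the Hawking temperature and $S_H$ the entropy. For asymptotically flat black holes no dual theory is known, and $\mathcal C$ is simply a geometric quantity. All our statements concern the bulk geometry.

In spherical symmetry, Eq. (2) is easy to test because the late-time slice hugs a cylinder of constant radius [4,5]. With rotation, this final slice depends on the angles and is not known in closed form. Duncan located it between two radii in Kerr [6]. Constant-radius slices were used to estimate the volume in Kerr [7] and Kerr–AdS [8], and the angular dependence was found at small spin in Ref. [9]. Odd-dimensional black holes with equal spins, where the problem is again radial, were treated in Ref. [10]. Other work on rotating black holes concerns the complexity of formation [11,12], while Refs. [13,14] give upper bounds on the growth rate in terms of the energy.

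Two papers are closest to ours. Couch, Eccles, Jacobson and Nguyen [15] argued that Eq. (2) holds up to factors of order one if $\ell$ is the maximal proper time from the horizon to the final slice. They tested this for Kerr with a constant-radius approximation and raised the extension to Kerr–AdS in any dimension as a further problem.

Maurya, Gutti, Nigam and Bhattacharya [16] computed the coefficient in Eq. (2) in four examples. They found $3\sqrt3\pi$ for Schwarzschild, $8\pi$ for BTZ, and expansions about these two values for slowly rotating Kerr and near-extremal Reissner–Nordström. They concluded that the coefficient depends on the geometry. They also showed, to leading order in the spin, that the Penrose process and superradiance increase the growth rate.

The purpose of this paper is to show that those two numbers are the endpoints of the entire range. With a single choice of $\ell$, we prove
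$$3\sqrt3\,\pi\,T_HS_H\le\dot{\mathcal C}\le8\pi\,T_HS_H\tag{3}$$
for all dimensions, spins and AdS radii, and in four dimensions for all charges. Section II states the result and its consequences. Section III treats physical processes at arbitrary spin. The proofs are in the appendices. We set $\hbar=1$.

## II. Bounds on the Complexity Growth Rate in the CV Framework

We consider three families:

- the Myers–Perry black holes [17] and their AdS generalizations [18], in $D\ge4$ dimensions;
- the Kerr–Newman(–AdS) black holes [19], in $D=4$;
- the BTZ black holes [20], in $D=3$.

The AdS radius is $L$, and $L=\infty$ is allowed for $D\ge4$.

For $D\geq4$ there are $N=\lfloor(D-1)/2\rfloor$ rotation parameters $|a_i|<L$, azimuthal angles $\phi_i$, and direction cosines $\mu_i$ with $\sum\mu_i^2=1$. In even $D$ there is one further cosine $\mu_{N+1}$, with $a_{N+1}=0$. Put
$$\Pi=\prod_{i=1}^N(r^2+a_i^2),\qquad F=\sum_i\frac{r^2\mu_i^2}{r^2+a_i^2}.\tag{4}$$
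We use a radial variable $z$ and two functions $U(z,\mu)$ and $X(z)$:
$$\begin{array}{llll}
D\text{ even:}& z=r,& U=\Pi F,& X=(1+r^2/L^2)\Pi+Q^2-2mr,\\[2pt]
D\text{ odd:}& z=r^2/2,& U=\Pi F/r^2,& X=(1+r^2/L^2)\Pi-2mr^2,\\[2pt]
\text{BTZ:}& z=r^2/2,& U=1,& X=r^4/L^2-Mr^2+J^2/4 .
\end{array}\tag{5}$$
Here $Q=0$ unless $D=4$. For Kerr–Newman, $U$ and $X$ are the familiar $\rho^2$ and $\Delta$.

We need three standard properties of these metrics [18–20]. First, in Boyer–Lindquist coordinates the metric is independent of $t$ and $\phi_i$, and it is block diagonal in $(t,\phi_i)$, $z$ and $\mu_i$, with
$$g^{zz}=X/U,\qquad d\mathrm{vol}=U\,dt\,dz\,d\omega .\tag{6}$$
Here $d\omega$ is the round measure on $S^{D-2}$ divided by $\prod_i(1-a_i^2/L^2)$. For BTZ it is $d\phi$. We write $\mathcal N=\int d\omega$ and $\langle\cdot\rangle=\mathcal N^{-1}\int\cdot\,d\omega$.

Second, there are ingoing coordinates, regular on the future horizon, in which the $\phi_i$ are shifted by functions of $r$ and
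$$dv=dt+\frac{\Pi}{X}\,dr.\tag{7}$$
For BTZ, $\Pi$ is replaced by $r^2$. In these coordinates $k=-\partial_z$ is null and future-directed.

Third, the surface gravity and horizon area obey
$$\kappa A=8\pi G\,T_HS_H=\tfrac12\,\mathcal N X'(z_+).\tag{8}$$
Primes denote derivatives with respect to $z$.

We assume that the black hole is non-extremal, meaning that the largest zero $z_+$ of $X$ is positive and $X'(z_+)>0$. Since $X$ is strictly convex for $z>0$ and $X(0)\ge0$, it has exactly one other zero $z_-\in[0,z_+)$. The interior is the region $z_-<z<z_+$.

Following Christodoulou and Rovelli [5], we anchor slices on the horizon. Let $V(v_0)$ be the supremum of the volumes of all achronal hypersurfaces in the region $v\ge0$, $z_-<z\le z_+$ that contain the horizon section $v=v_0$. The cut at $v=0$ stands for the time at which the black hole became stationary. Appendix A shows that the limit
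$$\dot V=\lim_{v_0\to\infty}\frac{V(v_0)}{v_0}=\mathcal N\sup_Z\Big\langle\sqrt{U\,(-X-U|dZ|^2)}\Big\rangle\tag{9}$$
exists. The supremum runs over achronal graphs $z=Z(\mu)$ in the interior. The right-hand side is the volume per unit time of the final slice, which is the usual expression for the late-time CV rate [13,15].

Choosing $Z$ constant gives a lower bound, as in Refs. [7,8], and dropping the gradient gives an upper bound:
$$\mathcal N\max_z\big\langle\sqrt{-XU}\big\rangle\le\dot V\le\mathcal N\big\langle\max_z\sqrt{-XU}\big\rangle .\tag{10}$$

For the length in Eq. (1) we take
$$\ell=\lambda\equiv\left\langle\sqrt{\frac{2U}{X''}}\right\rangle_{z=z_+},\qquad \dot{\mathcal C}=\frac{\dot V}{G\lambda}.\tag{11}$$
This length is fixed by data at the horizon. For an extremal black hole, the quantity being averaged is the local radius of the AdS$_2$ throat.

**Main result.** *Every non-extremal black hole in the families (5) satisfies*
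$$\frac{3\sqrt3}{8}\,\kappa A\lambda\le\dot V\le\kappa A\lambda ,\tag{12}$$
*which is Eq. (3). The left inequality is an equality only for the four-dimensional Schwarzschild black hole. The right inequality is an equality only for BTZ black holes.*

The two halves are proved in Appendices B and C. Appendix B also gives
$$\dot{\mathcal C}\ge8\pi(1-\beta)^{(D-2)/2}\,T_HS_H,\qquad\beta\equiv\frac{X'(z_+)}{z_+X''(z_+)} .\tag{13}$$
Since $\beta\to0$ on approach to a regular extremal black hole, the coefficient tends to $8\pi$ in every such limit.

### A. BTZ black hole

Here $U=1$ and $X$ is quadratic in $z$, so the two sides of Eq. (10) coincide. We find
$$\lambda=\frac L2,\qquad\dot V=\pi\sqrt{M^2L^2-J^2}=\kappa A\lambda .\tag{14}$$
Thus $\dot{\mathcal C}=8\pi T_HS_H$ for every $J$. Reference [16] uses twice this volume and divides by $L$, which gives the same coefficient.

### B. Schwarzschild and Reissner–Nordström black holes

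For $D=4$, $L=\infty$ and $a=0$ we have $\lambda=r_+$. The two sides of Eq. (10) again coincide. At $Q=0$ the maximum lies at $r=3M/2$, which gives $\dot V=3\sqrt3\pi M^2$ and saturates the lower bound. As $|Q|$ runs from $0$ to $M$, the coefficient varies continuously and tends to $8\pi$. Every value between the two bounds therefore occurs.

### C. Kerr–Newman black hole

In four dimensions,
$$\lambda=\frac{\big\langle\sqrt{r_+^2+a^2\cos^2\theta}\big\rangle}{\sqrt{1+(a^2+6r_+^2)/L^2}} .\tag{15}$$
For $L=\infty$ we have $|a|<r_+$, so $1\le\lambda/r_+<\tfrac12[\sqrt2+\ln(1+\sqrt2)]$. With the normalization $\ell=r_+$ of Ref. [16], Eq. (12) therefore gives
$$3\sqrt3\,\pi\le\frac{\dot V}{G\,r_+T_HS_H}<4\pi\big[\sqrt2+\ln(1+\sqrt2)\big]\tag{16}$$
for all spins and charges. Both constants are optimal. The upper one is approached in the extremal Kerr limit, by Eq. (13).

For slowly rotating Kerr, the two sides of Eq. (10) agree through order $a^2$, and
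$$\dot V=3\sqrt3\,\pi M^2\left[1-\frac{16a^2}{27M^2}+O\!\left(\frac{a^4}{M^4}\right)\right].\tag{17}$$
This shows that the expansion of Ref. [9] is the global maximum over all slices.

### D. Myers–Perry black holes

For vanishing spins and charge,
$$\frac{2}{\lambda^2}=\frac{(D-2)(D-3)}{r_+^2}+\frac{D(D-1)}{L^2}\ \ (D\text{ even}),\qquad
\frac{2}{\lambda^2}=\frac{(D-1)(D-3)}{r_+^2}+\frac{D^2-1}{L^2}\ \ (D\text{ odd}).\tag{18}$$
So $\lambda$ interpolates between the two customary choices of $\ell$.

With rotation, $r_+$ is no longer an adequate scale. For $D=5$, $L=\infty$ and a single spin, $\lambda\to a/3$ as $r_+\to0$. The ratio $\dot V/(r_+T_HS_H)$ then diverges, while Eq. (3) continues to hold.

The lower constant is optimal in each even dimension separately. To see this, set $L=\infty$ and $a_1=0$, and send the other spins to infinity at fixed $r_+$. Up to factors independent of $r$, the functions $X$ and $U$ tend to their four-dimensional Schwarzschild forms.

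### E. Time to the final slice

Appendix D shows that the supremum in Eq. (9) is attained. Let $\tau_f$ be the maximal proper time from the horizon to a maximizing slice. We prove there that $\frac{3\sqrt3}{8}\lambda\le\tau_f\le c_D\lambda$ and
$$\frac{3\sqrt3\,\pi}{c_D}\,T_HS_H\le\frac{\dot V}{G\tau_f}\le8\pi\,T_HS_H,\qquad c_D=2^{(D-4)/2}\pi(D-1).\tag{19}$$
This is the scaling proposed in Ref. [15], now for Kerr–AdS in every dimension and uniformly in the spins and in $L$. We have not tried to optimize $c_D$.

*Interpretation and significance.* The geometry dependence of the CV coefficient is real, but it amounts to at most a factor $8/(3\sqrt3)\approx1.54$. This holds over a family that includes small, large, ultraspinning and nearly extremal black holes in all dimensions. For comparison, the CA coefficients listed in Ref. [16] range from $1/\pi$ to $4/\pi$ over four examples. Any such comparison depends on the choice of $\ell$. Our choice requires no knowledge of the maximal slice, and in each dimension it is comparable to the proper time $\tau_f$.

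## III. Variation in the Complexity Growth Rate for the Kerr–Newman Black Hole

We now take $D=4$, $L=\infty$ and $G=1$. Consider two non-extremal Kerr–Newman black holes with the same charge. Appendix E proves that
$$A_2\ge A_1,\quad|J_2|\le|J_1|\qquad\Longrightarrow\qquad\dot{\mathcal C}_2\ge\dot{\mathcal C}_1,\tag{20}$$
with equality only if $A_2=A_1$ and $|J_2|=|J_1|$. The same statement holds for $\dot V/r_+$ and for $\dot V$ itself. It compares two equilibrium states, so the change between them may be large and need not be slow.

### A. Penrose process and superradiance

The Christodoulou–Ruffini formula [21],
$$M^2=\frac{(A+4\pi Q^2)^2+(8\pi J)^2}{16\pi A},\tag{21}$$
shows that on the non-extremal branch $M$ increases with both $A$ and $|J|$. A process that lowers $M$ at fixed $Q$ without lowering $A$ must therefore lower $|J|$. By Eq. (20), it strictly increases $\dot{\mathcal C}$.

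This covers the Penrose process and superradiance for neutral matter, at every spin and charge. It removes the small-spin restriction of Refs. [9,16].

### B. Particle accretion

Absorbing neutral matter cannot lower $\dot{\mathcal C}$ unless $|J|$ increases. On the other hand, Eq. (20) shows that a reversible spin-up, with $A$ fixed, strictly lowers it. Reference [16] attributed negative values of $\delta\dot{\mathcal C}$ to a breakdown of the equilibrium approximation. We see that they already occur along a reversible sequence of equilibrium states.

At small spin, Eq. (17) gives $\dot V/r_+\propto M\,[1-37J^2/(108M^4)+\dots]$. With $\Omega_H\simeq J/(4M^3)$, the threshold for a sign change at this order is
$$\delta M=\tfrac{74}{27}\,\Omega_H\,\delta J\approx2.74\,\Omega_H\,\delta J .\tag{22}$$
This corrects the coefficient $1.74$ obtained in Ref. [16].

## IV. Conclusions

We have turned the scaling relation (2) into a two-sided inequality with optimal constants that do not depend on the dimension. It holds for all non-extremal BTZ, Kerr–Newman(–AdS) and Myers–Perry(–AdS) black holes. The proof does not require solving the maximal-slice equation. It needs only the variational formula (9) and the polynomial structure of $X$ and $U$. The same formula determines, at all spins, how the rate responds to energy extraction from a Kerr–Newman black hole.

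We make no claim for black holes outside these families, such as black rings or hairy solutions. We have also not treated the rate during a dynamical process. Finally, Eq. (20) does not fix the sign of $\delta\dot{\mathcal C}$ when $A$ and $|J|$ both decrease, as they can under Hawking radiation.

## Appendix A: LATE-TIME VOLUME RATE

Let $\sigma$ denote the right-hand side of Eq. (9). We use the standard fact that the boundary of a future set is an achronal Lipschitz hypersurface [22]. In the interior, $z$ decreases along every future-directed timelike curve.

### 1. Lower estimate

Let $z=Z(\mu)$ be an achronal graph in the interior. In ingoing coordinates $g^{zz}\le0$ for $z_-<z\le z_+$, and $g^{vz}=\Pi/(U\,dz/dr)>0$. Hence, for a large constant $K$, the function $z-v/K$ has timelike gradient on $\min Z\le z\le z_+$. It decreases along $k$, and therefore toward the future.

The hypersurface
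$$z=\max\{Z(\mu),\ z_++(v-v_0)/K\},\qquad 0\le v\le v_0,$$
thus lies in the boundary of a future set and is achronal. It contains the anchoring section, and it coincides with the graph for $v\le v_0-Kz_+$. Taking the supremum over $Z$ gives $\liminf V(v_0)/v_0\ge\sigma$.

### 2. Thin layers

Let $\Sigma$ be any admissible hypersurface. An interior point with $v>v_0$ is reached from the anchoring section by a horizon generator followed by an integral curve of $k$. It is therefore in the chronological future of that section, so the interior part of $\Sigma$ lies in $0\le v\le v_0$.

We bound its volume by the flux of a conserved timelike field, following the idea of Refs. [15,23]. Take a layer, meaning an interval of $z$, and a constant $h>0$ with $h^2\ge-XU$ throughout the layer. Set
$$W=\frac Uh\,\nabla z+\Big(\frac hU+\frac Xh\Big)k .$$
Using $k^2=0$, $k(z)=-1$ and $|\nabla z|^2=X/U$, we obtain
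$$W^z=-\frac hU,\qquad g(W,W)=-2-\frac{XU}{h^2}\le-1 .$$
The other components of $W$ point along Killing directions and depend only on $z$ and $\mu$. Equation (6) then gives $\nabla\cdot W=0$.

Along the flow, $dv/dr=-U\Pi/h^2$ is bounded. Each flow line meets $\Sigma$ at most once, and the flux through a surface of constant $z$ is $h\,dv\,d\omega$. By the reversed Cauchy–Schwarz inequality, the volume of $\Sigma$ in the layer is at most the flux through it. That volume is therefore at most $\mathcal Nh\,(v_0+C)$, with $C$ independent of $\Sigma$ and $v_0$.

We apply this to the two layers within $\delta$ of $z_-$ and of $z_+$. Since $X(z_\pm)=0$, we can choose $h=h_\delta$ with $h_\delta\to0$ as $\delta\to0$.

### 3. The remaining layer

On $z_-+\delta\le z\le z_+-\delta$ we have $|t-v|\le C_\delta$. The boundary of the future set
$$\big(I^+(\Sigma)\cup\{z<z_-+\delta\}\big)\cap\{z<z_+-\delta\}$$
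is an entire achronal graph $z=Z(t,\phi,\mu)$. It contains the part of $\Sigma$ strictly inside this layer. Its volume element is
$$\sqrt{U(-X-U|dZ|^2)}\,dt\,d\omega .$$
The $(t,\phi)$ block of the metric is positive definite in the interior. Dropping the $t$ and $\phi$ derivatives of $Z$ can therefore only increase this expression.

For fixed $(t,\phi)$, the function $\mu\mapsto Z(t,\phi,\mu)$ defines a symmetric graph that is again achronal. Indeed, suppose a timelike curve joined two points of the symmetric graph. Freezing $t$ and $\phi$ along it would keep it timelike, and it would then join two points of the original graph.

The integral over $\mu$ is thus controlled by $\sigma$, and this layer contributes at most $\sigma(v_0+2C_\delta)$. Altogether $\limsup V(v_0)/v_0\le\sigma+2\mathcal Nh_\delta$. Letting $\delta\to0$ proves Eq. (9).

## Appendix B: LOWER BOUND

BTZ was settled in Eq. (14), so let $D\ge4$.

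### 1. Notation

Put $\zeta=z/z_+$, $x=1-\zeta$ and $\xi=1-r^2/r_+^2$. Let $P=(1+r^2/L^2)\Pi$ and $P_+=P(z_+)$. Define $s$, $c$ and $R$ by
$$X=P_+\big[-sx+x^2R(x)\big],\qquad c=R(0).\tag{B1}$$
Then $\beta=s/2c$. With $I(z)=\langle\sqrt U\rangle$, Eqs. (8) and (11) give
$$\kappa A\lambda=\mathcal N I(z_+)\sqrt{P_+}\,\frac{s}{2\sqrt c}=\mathcal NI(z_+)\sqrt{cP_+}\;\beta .\tag{B2}$$

Introduce
$$p_0=\frac{r_+^2}{r_+^2+L^2},\qquad p_i=\frac{r_+^2}{r_+^2+a_i^2}\quad(1\le i\le N),$$
so that $0\le p_0<p_i\le1$. Also put
$$e_1=\sum_{i=0}^Np_i,\qquad\bar e=e_1-p_0,\qquad e_2=\sum_{0\le i<j\le N}p_ip_j .$$
Telescoping the product twice gives
$$\frac P{P_+}=\prod_{i=0}^N(1-p_i\xi)=1-e_1\xi+\xi^2R_0,\qquad R_0=\sum_{i<j}p_ip_j\prod_{l>j}(1-p_l\xi).\tag{B3}$$
In odd $D$ we have $\xi=x$, and in even $D$ we have $\xi=x(2-x)$. Hence
$$\begin{array}{llll}
D\text{ odd:}&R=R_0,&c=e_2,&s=e_1-1,\\[2pt]
D\text{ even:}&R=e_1+(1+\zeta)^2R_0,&c=e_1+4e_2,&s=2e_1-1-Q^2/P_+ .
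\end{array}\tag{B4}$$

### 2. Two inequalities

Let $\nu=2z_+I'(z_+)/I(z_+)$. We claim that
$$\beta\le\tfrac12,\qquad\nu\beta\le1 .\tag{B5}$$

For the first claim, write $X=\sum_nX_nz^n$. All coefficients except $X_1$ are non-negative. Since $X(z_+)=0$,
$$z_+^2X''(z_+)-2z_+X'(z_+)=\sum_n(n-1)(n-2)X_nz_+^n\ge0 .\tag{B6}$$

For the second claim, there are three cases.

*Four dimensions.* Here $U=r^2+a^2\cos^2\theta$, so $\nu\le2$ and the claim follows from $\beta\le\frac12$.

*Odd dimensions.* Here $U=\sum_i\mu_i^2\prod_{j\ne i}(r^2+a_j^2)$, so $\nu\le e_1$. Therefore
$$\nu s\le e_1^2-e_1\le e_1^2-\sum_{i=0}^N p_i^2=2c .$$

*Even dimensions $D\ge6$.* Differentiating $U=\Pi F$ at $r_+$ gives
$$\nu=2\bar e+2\sum_{i=1}^Np_i(1-p_i)\frac{\langle\mu_i^2F^{-1/2}\rangle}{\langle F^{1/2}\rangle}.\tag{B7}$$

To estimate the ratio, let $\mathbf w$ be a standard Gaussian vector in $\mathbb R^{2N+1}$. Put $\Phi=\sum_lq_lw_l^2$, where $q_{2i-1}=q_{2i}=p_i$ and $q_{2N+1}=1$. The direction of $\mathbf w$ is uniform and independent of its length. By homogeneity, the ratio in Eq. (B7) equals
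$$\frac{\mathbb E\big[(w_{2i-1}^2+w_{2i}^2)\Phi^{-1/2}\big]}{\mathbb E\big[\Phi^{1/2}\big]} .$$
Let $\mathcal E=\mathbb E[\Phi^{-1/2}]$, which is finite. Gaussian integration by parts gives
$$\mathbb E[w_l^2\Phi^{-1/2}]=\mathcal E-\mathbb E[q_lw_l^2\Phi^{-3/2}]\le\mathcal E .$$
Multiply the equality by $q_l$ and sum over $l$. Since $\sum q_l=2\bar e+1$ and $q_l\le1$, we get $\mathbb E[\Phi^{1/2}]\ge2\bar e\,\mathcal E$.

The ratio is therefore at most $1/\bar e$, so
$$\nu\le2\bar e+2\gamma=2e_1+2(\gamma-p_0),\qquad\gamma\equiv\frac1{\bar e}\sum_{i=1}^Np_i(1-p_i)\le1 .$$
On the other hand, Eq. (B4) with $Q=0$ can be written as
$$2c=2e_1s+4\gamma\bar e+4p_0(1-p_0).$$
So $\nu s\le2c$ follows once we have
$$(\gamma-p_0)s\le2\gamma\bar e+2p_0(1-p_0).$$
This is immediate if $\gamma\le p_0$. Otherwise it follows from $s<2\bar e+2p_0$ together with $\gamma-p_0\le\min(\gamma,1-p_0)$.

### 3. Choice of slice

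Since $X''$ is non-decreasing, $R(x)\le c$. Thus
$$-X\ge cP_+(2\beta x-x^2).$$
The function $U$ is a polynomial in $z$ with non-negative coefficients. Hence $\ln U$ is convex in $\ln z$, and by Hölder's inequality so is $\ln I$. Comparison with the tangent line gives $I(z)\ge I(z_+)\zeta^{\nu/2}$.

Equations (10) and (B2) now imply, for $0<x\le\beta$,
$$\frac{\dot V}{\kappa A\lambda}\ge\frac{\sqrt{2\beta x-x^2}}{\beta}\,(1-x)^{\nu/2}.\tag{B8}$$
Take $x=\beta/2$. Using Eq. (B5) and Bernoulli's inequality,
$$\frac{\dot V}{\kappa A\lambda}\ge\frac{\sqrt3}{2}\Big(1-\frac\beta2\Big)^{1/(2\beta)}\ge\frac{\sqrt3}2\cdot\frac34=\frac{3\sqrt3}{8}.$$

Equality requires constant $X''$, $\beta=\frac12$ and $\nu=2$. Constant $X''$ means $L=\infty$ and $D=4$ or $5$. In $D=5$, $U$ is linear in $z$, so $\nu\le1$. In $D=4$, Eq. (B6) shows that $\beta=\frac12$ forces $a=Q=0$. This is the Schwarzschild black hole.

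Taking instead $x=\beta$ and using $\nu\le D-2$ proves Eq. (13).

## Appendix C: UPPER BOUND

Let $D\ge4$, fix $\mu$, and put $u=U(z,\mu)/U(z_+,\mu)$. Let $z_0$ be the point where $X'=0$. On $z_-<z\le z_0$ the product $-XU$ increases with $z$, so its maximum lies in $z_0\le z<z_+$. We show below that on this range
$$R>c\,u .\tag{C1}$$
It then follows that
$$\frac{-XU}{P_+U(z_+,\mu)}=u\,(sx-x^2R)<s\,(ux)-c\,(ux)^2\le\frac{s^2}{4c}.$$
Taking the square root and averaging over $\mu$, Eqs. (10) and (B2) give $\dot V<\kappa A\lambda$.

### 1. Odd dimensions

Every product in the expression (B3) for $R_0$ involves only indices $l\ge2$, and each factor lies in $(0,1)$. The terms with $j=N$ contain no factor at all. Since $N\ge2$,
$$R=R_0>e_2\prod_{l=2}^N(1-p_l\xi).$$
The function $R_0$ is symmetric in $p_1,\dots,p_N$. Hence, for each $i\geq1$,
$$R>c\prod_{l\ge1,\ l\ne i}(1-p_l\xi).$$
The ratio $u$ is a convex combination of these $N$ products. This proves Eq. (C1).

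### 2. Even dimensions

Since $F$ is non-decreasing in $r$,
$$u\le\bar u\equiv\prod_{i=1}^N(1-p_i\xi).$$
If $e_2=0$, then $R=c$ and $u<1$, so Eq. (C1) holds. Assume now that $e_2>0$. We collect four facts.

1. Equation (B3) gives $R_0\ge e_2\bar u$.
2. We have $1/\bar u\ge\exp(\bar e\xi)\ge1+\bar e\xi+\frac12\bar e^2\xi^2$.
3. Since $p_0$ is the smallest of the $p_i$, we have $2e_2=e_1^2-\sum p_i^2\le e_1^2-p_0e_1=e_1\bar e$. For the same reason $2\bar e\ge e_1$.
4. For $z\ge z_0$ we have $P'(z)\ge2m\ge P_+/z_+$. As $P'$ is an odd polynomial with non-negative coefficients, $P'(z)\le\zeta P'(z_+)=2e_1\zeta P_+/z_+$. Hence $2e_1\zeta\ge1$.

Using Eq. (B4), the first three facts, and $\xi=(1-\zeta)(1+\zeta)$,
$$\begin{aligned}
\frac R{\bar u}-c&\ge e_1\Big(\frac1{\bar u}-1\Big)-e_2(1-\zeta)(3+\zeta)\\
&\ge e_2\big[2\xi+\bar e\,\xi^2-(1-\zeta)(3+\zeta)\big]\\
&=e_2(1-\zeta)^2\big[\bar e(1+\zeta)^2-1\big].
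\end{aligned}$$
The last two facts give $\bar e(1+\zeta)^2>4\bar e\zeta\ge2e_1\zeta\ge1$. The right-hand side is therefore positive, which proves Eq. (C1) and completes the proof of Eq. (12).

## Appendix D: TIME TO THE FINAL SLICE

*Existence.* The product $-XU$ increases strictly for $z_-<z<z_0$. It decreases on an interval $[z_1,z_+]$, with $z_0<z_1<z_+$ independent of $\mu$. Truncating $Z$ to $[z_0,z_1]$ preserves achronality and does not decrease the integrand in Eq. (9).

The truncated graphs are uniformly Lipschitz, so a maximizing sequence has a uniformly convergent subsequence. The integrand is continuous and is concave in $dZ$, so the functional is upper semicontinuous and the limit is a maximizer. Every maximizer has $Z\ge z_0$, since truncation would otherwise strictly increase it.

*Lower bound on $\tau_f$.* Follow a curve of constant $(t,\phi,\mu)$ inward from $z_+$. Its proper time obeys $d\tau=-\sqrt{U/(-X)}\,dz$, and
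$$\frac{d}{d\tau}\sqrt{-XU}=\frac{X'}2+\frac{XU'}{2U}\le\frac{X'(z_+)}2 .$$
On the final slice, therefore, $\sqrt{-XU}\le\frac12X'(z_+)\tau_f$. Equations (8) and (9) give $\dot V\le\kappa A\tau_f$. With Eq. (12), this also gives $\tau_f\ge\frac{3\sqrt3}8\lambda$.

*Upper bound on $\tau_f$.* The function $X'$ is convex, and $\int_0^{z_+}X'\,dz=-X(0)\le0$. Jensen's inequality gives $X'(z_+/2)\le0$, so $z_0\ge z_+/2$. On $[z_0,z_+]$ we then have $X''\ge b\equiv2^{2-D}X''(z_+)$, and hence
$$-X(z)\ge\tfrac b2\big[(z_+-z_0)^2-(z-z_0)^2\big].$$
Let $U_*=\max_\mu U(z_+,\mu)$. Along any timelike curve in the interior, $d\tau\le\sqrt{U_*/(-X)}\,|dz|$. Therefore
$$\tau_f\le\frac\pi2\sqrt{\frac{2U_*}{b}} .$$
Finally, $U(z_+,\mu)$ is a non-negative quadratic form in a unit vector $n\in\mathbb R^{D-1}$. If $n_1$ is the component along a top eigenvector, then
$$\langle\sqrt U\rangle\ge\sqrt{U_*}\,\langle|n_1|\rangle\ge\sqrt{U_*}\,\langle n_1^2\rangle=\frac{\sqrt{U_*}}{D-1}.$$
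This gives $\tau_f\le c_D\lambda$, and Eq. (19) follows from Eq. (12).

## Appendix E: VARIATION OF THE RATE FOR THE KERR–NEWMAN BLACK HOLE

Define
$$\alpha=\frac{a^2}{r_+^2}=\Big(\frac{8\pi J}{A+4\pi Q^2}\Big)^2,\qquad\chi=\frac{4\pi Q^2}A,\qquad y_-=\frac{r_-}{r_+}=\alpha+\chi(1+\alpha).$$
Write the slice as $r=r_+y(\theta)$. Equation (9) becomes
$$\frac{\dot V}{r_+}=\sqrt{4\pi A}\;\Psi(\alpha,\chi),\qquad\Psi=\sup_y\langle\sqrt{\mathcal L}\rangle,\tag{E1}$$
where
$$\mathcal L=\frac{y^2+\alpha\cos^2\theta}{1+\alpha}\,B,\qquad B=(1-y)(y-y_-)-y_\theta^2 .$$
A Lipschitz profile is admissible when $y_-<y<1$ and $B\ge0$.

*We may restrict to $y\ge2/3$.* For $y_-<y\le2/3$, use $\alpha\le y_-$ and the Cauchy–Schwarz inequality to get
$$\frac{2y}{y^2+\alpha\cos^2\theta}+\frac1{y-y_-}\ge\frac{(1+\sqrt{2y})^2}{y(1+y)}\ge\frac1y+\frac3{1+y}>3\ge\frac1{1-y}.$$
Thus $(y^2+\alpha\cos^2\theta)(1-y)(y-y_-)$ increases with $y$ on this range. Replacing $y$ by $\max(y,2/3)$ therefore does not decrease $\mathcal L$.

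*Monotonicity.* Fix an admissible profile with $y\ge2/3$. Lowering $\alpha$ or $\chi$ lowers $y_-$, so the profile stays admissible. Lowering $\chi$ increases $\mathcal L$. Wherever $B>0$,
$$\begin{aligned}
\partial_\alpha\ln\mathcal L&=\frac{\cos^2\theta}{y^2+\alpha\cos^2\theta}-\frac1{1+\alpha}-\frac{(1+\chi)(1-y)}{B}\\
&\le\frac1{y^2+\alpha}-\frac1{1+\alpha}-\frac1{y-y_-}\\
&\le\frac1{y^2}-1-\frac1y\le-\frac14 .
\end{aligned}$$
Hence, for $\alpha_2\le\alpha_1$ and $\chi_2\le\chi_1$,
$$\Psi(\alpha_2,\chi_2)\ge e^{(\alpha_1-\alpha_2)/8}\,\Psi(\alpha_1,\chi_1).\tag{E2}$$

The hypotheses of Eq. (20) imply $\alpha_2\le\alpha_1$ and $\chi_2\le\chi_1$. Unless both hypotheses are equalities, either $A_2>A_1$ or $\alpha_2<\alpha_1$. Equations (E1) and (E2) then show that $\dot V/r_+$ strictly increases.

The factors
$$\frac{r_+}{\lambda}=\big\langle\sqrt{1+\alpha\cos^2\theta}\big\rangle^{-1},\qquad r_+=\sqrt{\frac{A}{4\pi(1+\alpha)}}$$
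do not decrease under the same change. So $\dot{\mathcal C}=\dot V/\lambda$ and $\dot V$ strictly increase as well.

## References

[1] L. Susskind, *Computational complexity and black hole horizons*, arXiv:1402.5674.

[2] D. Stanford and L. Susskind, *Complexity and shock wave geometries*, arXiv:1406.2678.

[3] A. R. Brown, D. A. Roberts, L. Susskind, B. Swingle and Y. Zhao, *Complexity, action, and black holes*, arXiv:1512.04993.

[4] B. L. Reinhart, J. Math. Phys. **14**, 719 (1973).

[5] M. Christodoulou and C. Rovelli, *How big is a black hole?*, arXiv:1411.2854.

[6] M. J. Duncan, Phys. Rev. D **31**, 1267 (1985).

[7] I. Bengtsson and E. Jakobsson, *Black holes: Their large interiors*, arXiv:1502.01907.

[8] X. Y. Chew and Y. C. Ong, *The interior volume of Kerr-AdS black holes*, arXiv:2005.01312.

[9] S. Maurya, S. Gutti and R. Nigam, *Maximal hypersurfaces and aspects of volume of the Kerr family of black holes*, arXiv:2404.15140.

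[10] A. Al Balushi, R. A. Hennigar, H. K. Kunduri and R. B. Mann, *Holographic complexity of rotating black holes*, arXiv:2010.11203.

[11] A. Bernamonti, F. Bigazzi, D. Billo, L. Faggi and F. Galli, *Holographic and QFT complexity with angular momentum*, arXiv:2108.09281.

[12] D. Wu and R. B. Mann, *Beyond the thermodynamic-volume limit in holographic complexity*, arXiv:2611.31761.

[13] R.-Q. Yang, *Upper bound on cross-sections inside black holes and complexity growth rate*, arXiv:1911.12561.

[14] N. Engelhardt and Å. Folkestad, *General bounds on holographic complexity*, arXiv:2109.06883.

[15] J. Couch, S. Eccles, T. Jacobson and P. Nguyen, *Holographic complexity and volume*, arXiv:1807.02186.

[16] S. Maurya, S. Gutti, R. Nigam and S. Bhattacharya, *Complexity growth in black holes: A comparison of the volume and action proposals*, arXiv:2510.11833.

[17] R. C. Myers and M. J. Perry, Ann. Phys. (N.Y.) **172**, 304 (1986).

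[18] G. W. Gibbons, H. Lü, D. N. Page and C. N. Pope, *The general Kerr-de Sitter metrics in all dimensions*, arXiv:hep-th/0404008.

[19] B. Carter, Commun. Math. Phys. **10**, 280 (1968).

[20] M. Bañados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. **69**, 1849 (1992).

[21] D. Christodoulou and R. Ruffini, Phys. Rev. D **4**, 3552 (1971).

[22] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973), Proposition 6.3.1.

[23] M. Headrick and V. E. Hubeny, *Riemannian and Lorentzian flow-cut theorems*, arXiv:1710.09516.
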